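\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Aut}{\mathit{Aut}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the operator formula for Jack connection coefficients
indexed by a single part partition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matchings-Jack and hypermap-Jack conjectures of Goulden and Jackson concern
two families of coefficients indexed by three partitions of an integer $n$. When
one of the partitions is $(n)$, Kanunnikov, Promyslov and Vassilieva expressed
these coefficients through iterated commutators of the Laplace--Beltrami
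operator. We give a short proof of their formula in full generality. Conjugation
by one diagonal operator turns the commutators into multiplications by power
sums, and the simplest case of the resulting identity supplies the only Jack
character value that is needed. Apart from the definition of Jack symmetric
functions, the proof relies only on their eigenvalue equation. It uses no Pieri
coefficient, no evaluation formula and no identity in two alphabets.
\end{abstract}

\section{Introduction}

\subsection{Jack symmetric functions and their Cauchy sums}

Let $\la\vdash n$ be a partition with $\ell(\la)$ parts, of which $m_i(\la)$ are
equal to $i$. Put $\Aut_\la=\prod_i m_i(\la)!$, $z_\la=\Aut_\la\prod_i\la_i$ and
$|C_\la|=n!/z_\la$. In indices we abbreviate $(n)$ to $n$, and $[1^n]$ is the
partition with $n$ parts equal to $1$. We work with symmetric functions over
$\mathbb{Q}(\al)$, where $\al$ is an indeterminate, and equip them with the
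scalar product for which the power sums satisfy
$\langle p_\la,p_\mu\rangle_\al=\al^{\ell(\la)}z_\la\delta_{\la,\mu}$.
The {\bf Jack symmetric functions}
\[
J_\ga=\sum_{\mu\vdash|\ga|}\theta^\ga_\mu\,p_\mu
\]
form the basis characterised by three properties \cite{Mac95,Sta89}.
\begin{itemize}
\item (Orthogonality) $\langle J_\ga,J_\rho\rangle_\al=j_\ga\delta_{\ga,\rho}$
with $j_\ga\neq0$.
\item (Triangularity) $J_\ga$ is a combination of the monomial symmetric
functions indexed by the partitions $\mu\leq\ga$ in dominance order, and the one
indexed by $\ga$ does occur.
\item (Normalisation) $\theta^\ga_{[1^n]}=1$ for $\ga\vdash n$.
\end{itemize}
Goulden and Jackson \cite{GJ96} define coefficients $a^\la_{\mu,\nu}(\al)$ and
$h^\la_{\mu,\nu}(\al)$ by
\begin{align*}
\Phi=\sum_{\ga}\frac{J_\ga(x)J_\ga(y)J_\ga(z)}{j_\ga}\,t^{|\ga|}
&=\sum_{n\geq0}t^n\sum_{\la,\mu,\nu\vdash n}
\frac{a^\la_{\mu,\nu}(\al)}{\al^{\ell(\la)}z_\la}\,p_\la(x)p_\mu(y)p_\nu(z),\\
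\al t\frac{\partial}{\partial t}\log\Phi
&=\sum_{n\geq1}t^n\sum_{\la,\mu,\nu\vdash n}
h^\la_{\mu,\nu}(\al)\,p_\la(x)p_\mu(y)p_\nu(z).
\end{align*}
Our subject is the case $\mu=(n)$. The coefficient of $t^np_n(y)p_\nu(z)$ in
$\Phi$ is
\begin{equation}\label{eq:lhs}
\sum_{\la\vdash n}z_\la^{-1}\al^{-\ell(\la)}a^\la_{n,\nu}(\al)\,p_\la
=\sum_{\ga\vdash n}\theta^\ga_n\,\theta^\ga_\nu\,\frac{J_\ga}{j_\ga}.
\end{equation}

\subsection{Relation to the matchings-Jack and hypermap-Jack conjectures}

The two conjectures of \cite{GJ96} predict that $a^\la_{\mu,\nu}$ and
$h^\la_{\mu,\nu}$ are generating polynomials, in the variable $\al-1$, of certain
sets of {\bf matchings} and of {\bf locally orientable hypermaps} respectively.
For $\mu=(n)$ the two families are proportional. Indeed, $p_n(y)$ cannot occur in
$(\Phi-1)^k$ for $k\geq2$, so that
\begin{equation}\label{eq:ha}
h^\la_{n,\nu}(\al)=\al n\,z_\la^{-1}\al^{-\ell(\la)}a^\la_{n,\nu}(\al).
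\end{equation}
Kanunnikov, Promyslov and Vassilieva \cite{KPV} proved labelled versions of both
conjectures for $\mu=(n)$ and several families of partitions $\nu$. These results
rest on the main theorem of their paper, an operator formula for the
sum~\eqref{eq:lhs}. This formula is what we prove here. We do not return to the
bijective part of \cite{KPV}.

\section{Main results}

The {\bf Laplace--Beltrami operator}
\[
D_\al=\frac{\al}{2}\sum_i x_i^2\frac{\partial^2}{\partial x_i^2}
+\sum_{i\neq j}\frac{x_ix_j}{x_i-x_j}\frac{\partial}{\partial x_i}
\]
acts on symmetric polynomials in $N$ variables. It is compatible with setting
$x_N=0$, so it acts on symmetric functions. Inside a commutator, a symmetric
function stands for the operator of multiplication by it. Put
\[
\Omega_1=[D_\al,p_1/\al],\qquad \Delta=[D_\al,\Omega_1],\qquad
\Omega_{k+1}=[\Delta,\Omega_k]\quad(k\geq1).
\]

\begin{thm}[{\cite[Theorem 1]{KPV}}]\label{thm:main}
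For every $n\geq1$ and every $\nu\vdash n$,
\begin{equation}\label{eq:main}
\Aut_\nu\sum_{\la\vdash n}z_\la^{-1}\al^{-\ell(\la)}a^\la_{n,\nu}(\al)\,p_\la
=\frac{1}{\prod_{i\geq1}\nu_i!}
\Bigl(\prod_{i\geq2}\Omega_{\nu_i}\Bigr)\Delta^{\nu_1-1}(p_1/\al).
\end{equation}
\end{thm}

We exhibit an operator $T$, diagonal on Jack symmetric functions, such that the
right-hand side of \eqref{eq:main} is a multiple of $Tp_\nu$. The case
$\nu=[1^n]$ then shows that the eigenvalues of $T$ are the $\theta^\ga_n$, which
by \eqref{eq:lhs} is the theorem. A degree count gives the polynomiality
statement of \cite{KPV} as well.

\begin{cor}[{\cite[Corollary 1]{KPV}}]\label{cor:poly}
Let $\la,\nu\vdash n$. Then $\Aut_\nu|C_\la|\,a^\la_{n,\nu}(\al)$ lies in
$\mathbb{Z}[\al]$ and has degree at most $n-\ell(\nu)$, while
$\Aut_\nu\bigl(\prod_i\nu_i!\bigr)h^\la_{n,\nu}(\al)$ lies in $\mathbb{Z}[\al]$
and has degree at most $n+1-\ell(\la)-\ell(\nu)$.
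\end{cor}

\section{Background and prior works}

\subsection{The original proof}

The proof in \cite{KPV} starts from two Pieri formulas, for $p_1$ and for its
adjoint. It also takes three results from the work of Kanunnikov and Vassilieva
\cite{KV16} on the case $\nu=(n)$. Among them are a recurrence for
$\theta^\ga_n$, which expresses the known product formula for this coefficient,
and an identity for Cauchy sums in two alphabets. An induction produces one more
such identity for each $\Omega_k$, and Theorem~\ref{thm:main} is reached by
extracting coefficients repeatedly. In hindsight, these identities are the
relations of Lemma~\ref{lem:conj} below, written with kernels and adjoint
operators.

\subsection{Prior results on content product operators}

Conjugation by an operator whose eigenvalues are products over the boxes of a
diagram is a known device. The closest work to ours is that of Mironov,
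Mishnyakov, Morozov, Popolitov and Zhao \cite[Section 5]{MMMPZ}, which builds on
\cite{AMMN,WLZZ}. Up to normalisation, they consider the operator
$\mathcal{O}(u)$ with eigenvalue $\prod_{s\in\ga}(u+c(s))$ on $J_\ga$, where
$c(s)$ is the content defined below. They note that it conjugates the derivatives
$\partial/\partial p_k$ into iterated commutators. Earlier, Chapuy and
Do\l\k{e}ga \cite{CD22} obtained differential equations, built from iterated
commutators, for the specialisation of $\Phi$ at $p_k(y)=u$ for all $k$. Their
paper and that of Ben Dali \cite{BD22} prove both conjectures for marginal sums,
and cover the combinatorial results of \cite{KPV}. The interpretation of the
$a^\la_{\mu,\nu}$ as matrix entries of an operator diagonal on Jack symmetric
functions appears in \cite{BD25}. For Macdonald polynomials, the same device
occurs with the operator $\nabla$ \cite{BGHT} and with the operator $\Pi$ of
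\cite{DIV}, whose eigenvalues omit the corner box, as ours do.

Theorem~\ref{thm:main} can be recovered from the formulas of \cite{CD22} or
\cite{MMMPZ} by taking the terms linear in $u$. That route needs the Pieri rule.
To connect $\mathcal{O}(u)$ with $\Phi$, it also needs Stanley's evaluation
theorem, which says that $J_\ga$ takes the value $\prod_{s\in\ga}(u+c(s))$ when
all power sums equal $u$ \cite[Theorem 5.4]{Sta89}. We borrow the idea of
conjugation from the works above, and our contribution is to remove these
prerequisites. The parameter $u$ and the evaluation theorem disappear, and the
product formula for $\theta^\ga_n$ becomes a consequence of the proof. Of the
Pieri rule we keep only the fact that $p_1$ adds a box, which is proved directly
in the Appendix.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:poly}}

\subsection{Properties of Jack symmetric functions}

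\noindent{\bf Orthogonality}\\
As $\langle p_\nu,J_\ga\rangle_\al=\al^{\ell(\nu)}z_\nu\theta^\ga_\nu$, we have
for $\nu\vdash n$
\begin{equation}\label{eq:orth}
\frac{p_\nu}{\al^{\ell(\nu)}z_\nu}
=\sum_{\ga\vdash n}\theta^\ga_\nu\,\frac{J_\ga}{j_\ga}.
\end{equation}

\noindent{\bf Eigenvalues}\\
The {\bf content} of the box $s=(i,j)$, in row $i$ and column $j$ of a Young
diagram, is $c(s)=\al(j-1)-(i-1)$. By \cite[Theorem 3.1]{Sta89},
\begin{equation}\label{eq:eigen}
D_\al J_\ga=d_\ga J_\ga,\qquad d_\ga=\sum_{s\in\ga}c(s).
\end{equation}
(In $N$ variables, the operator of \cite{Sta89} is
$D_\al+(N-1)\sum_ix_i\,\partial/\partial x_i$.) The following classical fact is
derived from \eqref{eq:eigen} in the Appendix.

\begin{lem}\label{lem:box}
The product $p_1J_\ga$ is a linear combination of the $J_\rho$ such that $\rho$
is obtained from $\ga$ by adding one box.
\end{lem}

\noindent{\bf The operator $\Omega_1$}\\
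The Leibniz rule gives
\[
[D_\al,p_1]=\al\sum_ix_i^2\frac{\partial}{\partial x_i}
+\sum_{i\neq j}\frac{x_ix_j}{x_i-x_j},
\]
and the last sum vanishes by antisymmetry. Hence $\Omega_1$ is the derivation
that sends $p_k$ to $kp_{k+1}$. With $q_k=(k-1)!\,p_k/\al$, this reads
\begin{equation}\label{eq:q}
\Omega_1(q_k)=q_{k+1},\qquad [\Omega_1,q_k]=q_{k+1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Lambda_+$ be the space of symmetric functions without constant term. It is
stable under $D_\al$, $\Delta$, the $\Omega_k$ and multiplication by the $q_k$.
Define an operator $T$ on $\Lambda_+$ by
\[
TJ_\ga=\pi_\ga J_\ga,\qquad \pi_\ga=\prod_{s\in\ga,\ s\neq(1,1)}c(s).
\]
Every factor is non-zero in $\mathbb{Q}(\al)$, so $T$ is invertible. Moreover $T$
commutes with $D_\al$ and fixes $q_1=J_{(1)}/\al$.

\begin{lem}\label{lem:conj}
As operators on $\Lambda_+$, we have $T\Omega_1T^{-1}=\Delta$ and
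$Tq_kT^{-1}=\Omega_k$ for all $k\geq1$.
\end{lem}

\begin{proof}
Let $\ga$ be non-empty and write $q_1J_\ga=\sum_\rho u_\rho J_\rho$ as in
Lemma~\ref{lem:box}. For each $\rho$ in this sum, $\pi_\rho/\pi_\ga$ and
$d_\rho-d_\ga$ are both equal to the content of the added box. Therefore
\[
Tq_1T^{-1}J_\ga=\sum_\rho\frac{\pi_\rho}{\pi_\ga}\,u_\rho J_\rho
=\sum_\rho(d_\rho-d_\ga)\,u_\rho J_\rho=[D_\al,q_1]J_\ga=\Omega_1J_\ga .
\]
So conjugation by $T$ sends $q_1$ to $\Omega_1$ and fixes $D_\al$. It then sends
$\Omega_1=[D_\al,q_1]$ to $[D_\al,\Omega_1]=\Delta$. By induction on $k$, it
sends $q_{k+1}=[\Omega_1,q_k]$ to $[\Delta,\Omega_k]=\Omega_{k+1}$.
\end{proof}

Let $R_\nu$ be the right-hand side of \eqref{eq:main}. By Lemma~\ref{lem:conj}
and $T^{-1}(q_1)=q_1$, followed by \eqref{eq:q},
\[
\Bigl(\prod_{i\geq2}\Omega_{\nu_i}\Bigr)\Delta^{\nu_1-1}(q_1)
=T\Bigl(\Bigl(\prod_{i\geq2}q_{\nu_i}\Bigr)\,\Omega_1^{\nu_1-1}(q_1)\Bigr)
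=T\Bigl(\prod_{i\geq1}q_{\nu_i}\Bigr).
\]
Dividing by $\prod_i\nu_i!$ and using \eqref{eq:orth}, we get
\begin{equation}\label{eq:rhs}
R_\nu=\Aut_\nu\,T\Bigl(\frac{p_\nu}{\al^{\ell(\nu)}z_\nu}\Bigr)
=\Aut_\nu\sum_{\ga\vdash n}\pi_\ga\,\theta^\ga_\nu\,\frac{J_\ga}{j_\ga}.
\end{equation}
Now take $\nu=[1^n]$. As $\theta^\ga_{[1^n]}=1$, Equation~\eqref{eq:rhs} gives
$R_{[1^n]}=n!\sum_\ga\pi_\ga J_\ga/j_\ga$. On the other hand, by its definition
and by \eqref{eq:q} and \eqref{eq:orth},
\[
R_{[1^n]}=\Omega_1^{n-1}(q_1)=q_n=n!\,\frac{p_n}{\al n}
=n!\sum_{\ga\vdash n}\theta^\ga_n\,\frac{J_\ga}{j_\ga}.
\]
Hence $\pi_\ga=\theta^\ga_n$ for every $\ga\vdash n$. For arbitrary $\nu$, the
last sum in \eqref{eq:rhs} is therefore the sum \eqref{eq:lhs}, and
Theorem~\ref{thm:main} is proved.\qed

\begin{rem}
The proof does not use the order of the parts of $\nu$. The factors
$\Omega_{\nu_i}$ may be taken in any order, and any part may play the role of
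$\nu_1$. Being an identity over $\mathbb{Q}(\al)$, Equation~\eqref{eq:main} also
specialises to every $\al>0$, including the values at which $T$ is singular.
\end{rem}

\begin{exm}
From $J_{(2)}=p_1^2+\al p_2$ and $J_{(1,1)}=p_1^2-p_2$, with eigenvalues
$\pi_{(2)}=\al$ and $\pi_{(1,1)}=-1$, we find $Tp_2=p_1^2+(\al-1)p_2$. This is
also $\Delta p_1=D_\al p_2$. Thus $a^{2}_{2,2}=\al-1$ and $a^{(1,1)}_{2,2}=\al$.
\end{exm}

\subsection{Proof of Corollary \ref{cor:poly}}

Write $\partial_i=\partial/\partial p_i$. By the chain rule (see also
\cite{Sta89}),
\[
D_\al=(\al-1)\sum_i\binom{i}{2}p_i\partial_i
+\frac{\al}{2}\sum_{i,j}ij\,p_{i+j}\partial_i\partial_j
+\frac12\sum_{i,j}(i+j)p_ip_j\partial_{i+j}.
\]
This operator preserves $\mathbb{Z}[\al,p_1,p_2,\dots]$, because the terms with
$i\neq j$ come in equal pairs and $\frac12\partial_i^2$ preserves integrality.
The same holds for $\Omega_1=\sum_i ip_{i+1}\partial_i$, hence for $\Delta$ and
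all the $\Omega_k$.

Give degree one to $\al$ and to each $p_i$. Then $D_\al$ raises the total degree
by at most one and $\Omega_1$ does not raise it. So $\Delta$ raises it by at most
one, and $\Omega_k$ by at most $k-1$. It follows that
$\bigl(\prod_{i\geq2}\Omega_{\nu_i}\bigr)\Delta^{\nu_1-1}(p_1)$ has total degree
at most $n+1-\ell(\nu)$. The coefficient $f$ of $p_\la$ in it is thus an element
of $\mathbb{Z}[\al]$ of degree at most $n+1-\ell(\nu)-\ell(\la)$. By
\eqref{eq:main} and \eqref{eq:ha},
\[
\Aut_\nu|C_\la|\,a^\la_{n,\nu}=\frac{n!}{\prod_i\nu_i!}\,\al^{\ell(\la)-1}f,
\qquad
\Aut_\nu\Bigl(\prod_i\nu_i!\Bigr)h^\la_{n,\nu}=nf,
\]
and both assertions follow.\qed

\section{Appendix: multiplication by $p_1$ adds a box}

Lemma~\ref{lem:box} is a small part of Stanley's Pieri rule
\cite[Theorem 6.1]{Sta89}. We prove it by the standard method of removing the
first column; compare \cite[Section 5]{Sta89} and \cite[VI.4]{Mac95}.

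Let $f^{(N)}$ be the restriction of $f$ to the variables $x_1,\dots,x_N$, and let
$\doteq$ denote equality up to a non-zero scalar. By triangularity,
$J_\ga^{(N)}=0$ if $\ell(\ga)>N$, and the other $J_\ga^{(N)}$ form a basis of the
symmetric polynomials in $N$ variables. Write $\bar\ga$ for $\ga$ with its first
column removed. We first check that
\begin{equation}\label{eq:col}
J_\ga^{(N)}\doteq x_1\cdots x_N\,J_{\bar\ga}^{(N)}
\qquad\text{if }\ell(\ga)=N.
\end{equation}
For $f$ symmetric and homogeneous of degree $m$, the Leibniz rule gives
\[
D_\al(x_1\cdots x_Nf)=x_1\cdots x_N\Bigl(D_\al+\al m-\binom N2\Bigr)f,
\]
so the right-hand side of \eqref{eq:col} is an eigenfunction of $D_\al$. By
triangularity it is a combination of the $J_\mu^{(N)}$ with $\mu\leq\ga$, in
which $J_\ga^{(N)}$ occurs. All the $\mu$ that occur must then satisfy
$d_\mu=d_\ga$. The constant term $-\sum_i(i-1)\mu_i$ of $d_\mu$ is strictly
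increasing in dominance order, so only $\mu=\ga$ occurs. This proves
\eqref{eq:col}.

\begin{proof}[Proof of Lemma \ref{lem:box}]
Suppose that $J_\rho$ occurs in $p_1J_\ga$. Since $|\rho|=|\ga|+1$, it is enough
to show that $\ga\subset\rho$. We use induction on $|\ga|$, the case
$\ga=\emptyset$ being trivial. Let $N=\ell(\rho)$. Then $J_\rho^{(N)}$ occurs in
$(p_1J_\ga)^{(N)}$, so $\ell(\ga)\leq N$. There are two cases.
\begin{itemize}
\item $\ell(\ga)=N$. Expand $(p_1J_{\bar\ga})^{(N)}$ in the Jack basis and
multiply by $x_1\cdots x_N$. By \eqref{eq:col} we obtain the expansion of
$(p_1J_\ga)^{(N)}$, up to non-zero scalars. So $J_{\bar\rho}$ occurs in
$p_1J_{\bar\ga}$. By induction $\bar\ga\subset\bar\rho$, whence
$\ga\subset\rho$.

\item $\ell(\ga)<N$. The adjoint of multiplication by $p_1$ is
$\al\,\partial/\partial p_1$. By orthogonality $J_\ga$ occurs in
$\partial J_\rho/\partial p_1$, and so $J_\ga^{(N-1)}$ occurs in
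$g=(\partial J_\rho/\partial p_1)^{(N-1)}$. As $p_k^{(N)}=p_k^{(N-1)}+x_N^k$, the
polynomial $g$ is the coefficient of $x_N^1$ in $J_\rho^{(N)}$. Hence, by
\eqref{eq:col},
\[
g\doteq x_1\cdots x_{N-1}\,J_{\bar\rho}^{(N-1)}.
\]
Since $g\neq0$, we have $\ell(\bar\rho)\leq N-1$, that is, $\rho_N=1$. Now
\eqref{eq:col} in $N-1$ variables gives
$g\doteq J^{(N-1)}_{(\rho_1,\dots,\rho_{N-1})}$. Therefore
$\ga=(\rho_1,\dots,\rho_{N-1})\subset\rho$.\qedhere
\end{itemize}
\end{proof}

\end{document}
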